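\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title[Hyperbolic nets of arbitrary topology]{Extension of discrete A-nets of arbitrary topology using nine hyperboloid patches per quadrilateral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperbolic net is a $C^1$-surface obtained by filling the skew quadrilaterals of a discrete A-net with pieces of doubly ruled quadrics. Huhnen-Venedey and R\"orig determined the simply connected A-nets that can be filled in this way. On other surfaces, loops impose additional closing conditions. We show that these conditions disappear if a quadrilateral may carry several patches. A finite affine A-net on an arbitrary surface, orientable or not, extends to a hyperbolic net with $3\times3$ patches per quadrilateral if and only if the corners of its quadrilaterals do not overlap at any vertex. No vertex or edge of the given net is moved. The number three is optimal: there is a finite A-net without overlapping corners that has no extension with at most $2\times2$ patches per quadrilateral.
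\end{abstract}

\maketitle

\section{Introduction}

Quadrilateral meshes with planar vertex stars, called \emph{A-nets}, have served since Sauer \cite{Sauer} as the discrete model of asymptotic line parametrizations, see \cite{BS}. Their quadrilaterals are skew, so an A-net is a framework of straight edges and not yet a surface. The natural pieces for filling it are patches of doubly ruled quadrics, bounded by rulings. If these hyperboloid patches join to a $C^1$-surface, the result is a \emph{hyperbolic net}.

Hyperbolic nets were introduced by Huhnen-Venedey and R\"orig \cite{HR}. Their main theorem says that a simply connected generic affine A-net has such an extension precisely if its strips are equi-twisted, cusps being left aside, and that the extensions then form a 1-parameter family. The case of bilinear patches is that of discrete affine minimal surfaces \cite{CAL,KP}. Later work treats Weingarten transformations of hyperbolic nets \cite{HS} and uses the supporting quadrics as lattice Lie quadrics \cite{MS,SS}. The free parameter of the extension corresponds to the black-white rescaling of the discrete Lelieuvre normals; this is made explicit by de Vargas and Craizer \cite{VC}, see also \cite{HS}.

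Simple connectivity is essential in the theorem of \cite{HR}. One patch determines its neighbors, and after a non-contractible loop it need not return to itself. Shi, Wang and Pottmann \cite{SWP}, who approximate negatively curved surfaces by hyperbolic nets for architectural purposes, discuss the limits that the topology of the surface sets to this approach.

In spline theory, a standard remedy for a lack of freedom is to put several patches on one face and to ask how many are needed. For bicubic patches this question is treated by Peters and Fan \cite{PF}. Structure preserving refinements of nets with planar faces appear in \cite{BPR}. For A-nets it is not clear that subdivision helps. The refined mesh must again have planar vertex stars, and every new parameter line inside a closed strip of quadrilaterals has to close up. So a refinement creates new global conditions along with the new parameters. We show that all these conditions can be met, and we find the least order of refinement that always suffices.

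\paragraph{Structure of the article and main results.}
Section~\ref{sec:nets} introduces \emph{regular} A-nets, those whose corners do not overlap at any vertex. This local condition is equi-twist together with the absence of cusps and of multiply covered vertex stars, and it is necessary for an immersed $C^1$-extension. We then recall the extension by one patch per quadrilateral in a form that is valid on every surface. The main result is Theorem~\ref{thm:three} in Section~\ref{sec:three}: every finite regular A-net extends to a hyperbolic net with $3\times3$ patches per quadrilateral. There is no assumption on the topology, and no genericity assumption beyond skewness of the quadrilaterals. Section~\ref{sec:two} describes all extensions with $2\times2$ patches. They exist whenever there is no closed strip, but Theorem~\ref{thm:two} shows that they do not exist in general. Hence the order three in Theorem~\ref{thm:three} cannot be lowered. Some calculations are collected in the appendix.

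\section{A-nets and hyperbolic nets}
\label{sec:nets}

In this section we fix the terminology and describe hyperboloid patches by their Gaussian curvature at the corners. Up to notation, this is the description by Lelieuvre normals that is given for $\Z^2$ in \cite{VC}. We include the short proofs, since we need the formulas on arbitrary quad-graphs.

\subsection{Regular A-nets}

\begin{definition}[Quad-graph / strip]
A \emph{quad-graph} $\D=(V,E,F)$ is a locally finite, strongly regular decomposition into quadrilaterals of a connected surface, possibly with boundary. Passing repeatedly from an edge to the opposite edge of a quadrilateral, as far as possible in both directions, one obtains a \emph{strip}. The edges that are crossed are its \emph{rungs}. The strip is \emph{closed} if its rungs form a cyclic sequence.
\end{definition}

Every edge is a rung of exactly one strip.

\begin{definition}[Affine A-net / regularity]
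An \emph{affine A-net} is a map $x:V\to\R^3$ such that no quadrilateral is planar and each vertex $x_v$ lies in a plane $P_v$ together with all its neighbors. The pair $(x_v,P_v)$ is the \emph{contact element} at $v$. Edges are realized as line segments. The \emph{corner} of a quadrilateral at $v$ is the closed convex sector of $P_v$ spanned by its two edges at $x_v$.

The net is \emph{regular} if any two corners at the same vertex $v$ meet only in $x_v$, except that corners of edge-adjacent quadrilaterals meet exactly in the ray along the common edge.
\end{definition}

At an interior vertex of a regular net the corners tile $P_v$, so $x_v$ is a convex combination of its neighbors with positive coefficients. Looking at a vertex farthest from the origin, one sees that a finite regular net has non-empty boundary.

\begin{remark}\label{rem:twist}
Let $(x_0,x_1,x_2,x_3)$ and $(x_0,x_1,x_2',x_3')$ be adjacent quadrilaterals. Modulo the direction of the common edge we have $x_2'-x_0\equiv a(x_2-x_0)$ and $x_3'-x_0\equiv b(x_3-x_0)$. The equi-twist condition of \cite{HR} reads $ab>0$. If $a,b>0$, tangent patches form a cusp, cf.\ \cite[Remark 10]{HS}. A net is regular if and only if $a,b<0$ at all interior edges and the angles of the corners add up to $2\pi$ at interior vertices and to less than $2\pi$ at boundary vertices.
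\end{remark}

\paragraph{Notation.}
The vertices of a quadrilateral are numbered cyclically by $i\in\Z/4$. Let $\beta_0,\dots,\beta_3$ be the barycentric coordinates of the tetrahedron they span, and let $\Delta$ be six times its volume. Then $P_i=\{\beta_{i+2}=0\}$. We put
\[
h_i=\dist(x_{i+2},P_i),\qquad \nu_i=h_i\beta_{i+2}.
\]
So $\nu_i$ is the signed distance from $P_i$ that is positive inside the tetrahedron. In a regular net, Remark~\ref{rem:twist} shows that
\begin{equation}\label{eq:flip}
\text{crossing the edge $uv$ replaces $(\nu_u,\nu_v)$ by $(-\nu_u,-\nu_v)$.}
\end{equation}
With an edge $uv$ we associate the positive number
\[
t_{uv}=\frac{\sin\angle(P_u,P_v)}{|x_u-x_v|}.
\]
From $|\nabla\beta_{i+2}|=1/h_i$ and $|\nabla\beta_2\times\nabla\beta_3|=|x_1-x_0|/\Delta$ we get
\begin{equation}\label{eq:t}
t_{i,i+1}=h_ih_{i+1}/\Delta,\qquad\text{hence}\qquad t_{01}t_{23}=t_{12}t_{30}.
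\end{equation}

\subsection{Hyperbolic nets and refinements}

The \emph{hyperboloid patches} bounded by a skew quadrilateral are the parts of the quadrics
\[
\beta_0\beta_2=p\,\beta_1\beta_3,\qquad p>0,
\]
that lie in its tetrahedron, see \cite{HR} or \cite[Lemma 3.2]{VC}.

\begin{lemma}\label{lem:patch}
Write the Gaussian curvature of a patch at $x_i$ as $-r_i^4$ with $r_i>0$. This gives a bijection between the patches bounded by the quadrilateral and the positive solutions of $r_ir_{i+1}=t_{i,i+1}$, $i\in\Z/4$. One has
\begin{equation}\label{eq:diag}
r_i/r_{i+2}=h_i/h_{i+2},
\end{equation}
and the tangent plane at $(1-s)x_0+sx_1$ is $\{(1-s)r_1\nu_0=s\,r_0\nu_1\}$.
\end{lemma}

\begin{proof}
Up to second order, the patch is the graph of $h_0p\,\beta_1\beta_3$ over $P_0$, and the area element of $P_0$ is $(\Delta/h_0)\,d\beta_1d\beta_3$. Hence $r_0^4=h_0^4p^2/\Delta^2$. By symmetry $r_i=h_i\,p^{(-1)^i/2}\Delta^{-1/2}$. By \eqref{eq:t}, these are all positive solutions of the four equations. The tangent plane is $\{(1-s)\beta_2=ps\,\beta_3\}$, and $p=r_0h_1/(r_1h_0)$.
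\end{proof}

\begin{definition}[Hyperbolic net]
A \emph{hyperbolic net} is an affine A-net with a hyperboloid patch in each quadrilateral, such that the patches form an immersed $C^1$-surface. This means that
\begin{enumerate}[i)]
\item adjacent patches have the same tangent planes along their common edge, and
\item every point of the surface has a neighborhood on which the orthogonal projection to its tangent plane is injective.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:one}
The A-net of a hyperbolic net is regular. The extensions of a regular A-net to a hyperbolic net are in bijection with the functions $r:V\to\R_{>0}$ that satisfy
\begin{equation}\label{eq:r}
r_ur_v=t_{uv}\qquad\text{for all edges } uv,
\end{equation}
where $-r_v^4$ is the curvature at $x_v$ of all patches at $v$. Such a function exists if and only if
\[
t_{e_1}t_{e_3}\cdots t_{e_{2k-1}}=t_{e_2}t_{e_4}\cdots t_{e_{2k}}
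\]
for every closed edge path $e_1,\dots,e_{2k}$ of even length. If $\D$ is simply connected, it exists and can be prescribed at one vertex.
\end{proposition}

\begin{proof}
Near $x_v$, a patch projects bijectively onto a neighborhood of the apex in its corner. So condition ii) at the vertices is regularity. Let the net be regular. By \eqref{eq:flip} and Lemma~\ref{lem:patch}, two patches are tangent along $uv$ if and only if they have the same ratio $r_u/r_v$. Since $r_ur_v=t_{uv}$ for both, this means that they have the same $r_u$ and $r_v$. By \eqref{eq:flip} they then leave the edge on opposite sides, so ii) holds along the edge. This proves the bijection.

Equation \eqref{eq:r} transports a value along an edge $e$ by $r\mapsto t_e/r$. The product condition says that closed paths of even length act trivially, which is necessary. If it holds, all closed paths of odd length at a base vertex act by the same map $r\mapsto c/r$, which has a positive fixed point. So it is also sufficient. By \eqref{eq:t}, the transport depends only on the homotopy class of the path.
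\end{proof}

The last assertion of Proposition~\ref{prop:one} is the extension theorem of \cite{HR}.

\begin{definition}[Refinement]
Choose positive integers $k_e$, $e\in E$, that agree on opposite edges. Divide each edge $e$ of $\D$ into $k_e$ edges and each quadrilateral into the corresponding grid. A \emph{refinement} of an affine A-net $x$ is an affine A-net on the new quad-graph that agrees with $x$ on $V$ and maps the new vertices on each edge $uv$, in their order, to interior points of the segment $x_ux_v$. These points are the \emph{knots}. The \emph{order} of the refinement is $\sup k_e$. If all $k_e$ equal $k$, we speak of a \emph{$k\times k$ refinement}.
\end{definition}

A hyperbolic net on a refinement of $x$ contains all edges of $x$ and has the tangent planes $P_v$ at the vertices of $x$.

\section{Refinements of order three}
\label{sec:three}

Throughout this section $x$ is a finite regular A-net. We first reduce the construction of a $3\times3$ refinement to four equations per quadrilateral. These equations have an explicit solution in a limit where the knots tend to the vertices. We then show that this solution can be perturbed, and that the closing conditions of Proposition~\ref{prop:one} can be kept along the way.

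\subsection{The refinement equations}

Fix weights $g_v>0$, $v\in V$, to be chosen later. The unknowns are two numbers $S_{uv},T_{uv}>1$ for every directed edge. We write $\bar S_{uv}=S_{uv}S_{vu}$ and $\bar T_{uv}=T_{uv}T_{vu}$, and assume $\bar S_{uv}\neq\bar T_{uv}$. The knot on $uv$ next to $u$ and its plane are
\[
b_{uv}=\frac{S_{uv}x_u+x_v}{S_{uv}+1},\qquad
P_{uv}=\{T_{uv}\,g_u\nu_u=g_v\nu_v\}.
\]
The plane $P_{uv}$ contains the edge. By \eqref{eq:flip} it is the same for both adjacent quadrilaterals.

Let $t',t'',t'''$ be the numbers $t$ of the three consecutive parts of the edge, formed with the planes $P_u,P_{uv},P_{vu},P_v$. A short calculation, given in the appendix, shows that
\begin{equation}\label{eq:defect}
\frac{t't'''}{t''}=t_{uv}\,\frac{\bar S_{uv}-1}{\bar T_{uv}-1}.
\end{equation}
By \eqref{eq:r}, this is the value of $r_ur_v$ in a hyperbolic net on the refinement. The last factor is what allows us to change the closing conditions.

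Now consider one quadrilateral. We use homogeneous coordinates $\hat x_i=(x_i,1)$ and regard the $\beta_i$ as the dual basis. Put
\[
l_i=\frac1{g_ih_i},\qquad
m_i=S_{i,i+1}T_{i,i-1}\,l_{i-1}+S_{i,i-1}T_{i,i+1}\,l_{i+1}.
\]
For a parameter $\xi_i$, define the inner vertex $c_i$ next to $x_i$ and its plane $\{\pi_i=0\}$ by
\begin{equation}\label{eq:c}
\begin{aligned}
\hat c_i&=\xi_i\,\hat x_i+T_{i,i-1}l_{i-1}\,\hat x_{i+1}+l_i\,\hat x_{i+2}+T_{i,i+1}l_{i+1}\,\hat x_{i-1},\\
\pi_i&=\beta_i-S_{i,i+1}\beta_{i+1}-S_{i,i-1}\beta_{i-1}+(m_i-\xi_i)\beta_{i+2}/l_i .
\end{aligned}
\end{equation}
Since $g_i\nu_i=\beta_{i+2}/l_i$, the point $c_i$ lies in both planes $P_{i,i\pm1}$. The form $\pi_i$ vanishes at $c_i$ and at $b_{i,i\pm1}$. So all vertex stars of the refined mesh are planar if $\pi_i(\hat c_j)=0$ for all $j=i\pm1$. For one edge $ij$, the two equations $\pi_i(\hat c_j)=\pi_j(\hat c_i)=0$ are linear in $\xi_i,\xi_j$. Their unique solution, see the appendix, is $\xi_i=\xi_{ij}$, $\xi_j=\xi_{ji}$, where
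\begin{equation}\label{eq:xi}
\xi_{ij}=\frac{(\bar S_{ij}-1)\,T_{ij}T_{j,i+2}\,l_{i+2}+(\bar T_{ij}-1)(S_{ij}S_{j,i+2}\,l_i-m_i)}{\bar S_{ij}-\bar T_{ij}}.
\end{equation}
Thus the equations to be solved are $\xi_{i,i+1}=\xi_{i,i-1}$.

\paragraph{A small parameter.}
We substitute $S_{uv}=\eps^{-2}A_{uv}$ and $T_{uv}=\eps^{-1}B_{uv}$. Then $m_i=\eps^{-3}M_i$ with
\[
M_i=A_{i,i+1}B_{i,i-1}\,l_{i-1}+A_{i,i-1}B_{i,i+1}\,l_{i+1},
\]
and, with the bar denoting products as before,
\[
\eps^2\xi_{ij}=\frac{(\bar A_{ij}-\eps^4)B_{ij}B_{j,i+2}\,l_{i+2}+(\bar B_{ij}-\eps^2)(A_{ij}A_{j,i+2}\,l_i-\eps M_i)}{\bar A_{ij}-\eps^2\bar B_{ij}}.
\]
For positive $A,B$ the right-hand side is smooth near $\eps=0$. Its value at $\eps=0$ is $B_{ij}M_j/A_{ji}>0$. Hence the functions
\[
\Gamma_i=\log\frac{\xi_{i,i+1}}{\xi_{i,i-1}},\qquad
\Lambda_{uv}=\log\Bigl(t_{uv}\,\frac{\bar A_{uv}-\eps^4}{\bar B_{uv}-\eps^2}\Bigr)
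\]
are smooth in $(A,B,\eps)$ near $\eps=0$. There are four functions $\Gamma_i$ for each quadrilateral and one function $\Lambda_e$ for each edge. The quantity \eqref{eq:defect} equals $\eps^{-2}\exp\Lambda_{uv}$. At $\eps=0$ we have
\begin{equation}\label{eq:limit}
\Gamma_i=\log\frac{B_{i,i+1}\,A_{i-1,i}\,M_{i+1}}{A_{i+1,i}\,B_{i,i-1}\,M_{i-1}}.
\end{equation}
The $M_i$ cancel in $\Gamma_0+\Gamma_2$ and in $\Gamma_1+\Gamma_3$. With \eqref{eq:t} this gives the identity
\begin{equation}\label{eq:alt}
\Gamma_0-\Gamma_1+\Gamma_2-\Gamma_3=\Lambda_{12}+\Lambda_{30}-\Lambda_{01}-\Lambda_{23}\qquad(\eps=0).
\end{equation}

Our \emph{base point} is
\[
A_{uv}=A_{vu}=t_{uv}^{-1/2},\qquad B_{uv}=1,\qquad \eps=0.
\]
There all $\Lambda_e$ vanish. So do all $\Gamma_i$, because for instance
\[
\exp\Gamma_0=\frac{l_2+l_0A_{12}/A_{01}}{l_2+l_0A_{23}/A_{30}}
\]
and $A_{01}A_{23}=A_{12}A_{30}$ by \eqref{eq:t}.

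\begin{lemma}\label{lem:regular}
Let $(A,B,\eps)$ with $\eps>0$ be sufficiently close to the base point, and let all $\Gamma_i$ vanish. Then the points $x_v$, $b_{uv}$ and $c_i$, with $\xi_i=\xi_{i,i\pm1}$, form a regular $3\times3$ refinement of $x$. The $c_i$ lie inside the tetrahedron of their quadrilateral.
\end{lemma}

\begin{proof}
The vertex stars are planar by construction. All coefficients of $\hat c_i$ in \eqref{eq:c} are positive, which is the last assertion.

Map a quadrilateral to the plane by the affine map that sends $x_0,\dots,x_3$ to $(0,0),(1,0),(1,1),(0,1)$. The knots $b_{01}$ and $b_{03}$ go to points on the positive axes at distance $O(\eps^2)$ from the origin. By \eqref{eq:c}, the point $c_0$ goes to $\eps(a,a')$, where $a,a'$ stay between two positive constants. The same holds at the other corners of the square.

It follows that the nine small quadrilaterals have strictly convex, positively oriented images. Indeed, the diagonals of $(x_0,b_{01},c_0,b_{03})$ cross. The image of $(b_{01},b_{10},c_1,c_0)$ has two long sides that are asymptotically horizontal, and two short sides, going up from $b_{10}$ and down to $b_{01}$, whose directions stay away from the horizontal. The image of $(c_0,c_1,c_2,c_3)$ tends to the square.

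In particular, three vertices of a small quadrilateral are never collinear. If such a quadrilateral were planar, its four vertex planes would therefore coincide. Since $P_i\ne P_{ij}$ and $P_{ij}\neq P_{ji}$, the eight outer quadrilaterals are skew. So the planes at $c_0$ and $c_1$ differ, and the central quadrilateral is skew as well.

The images of the four corners at $c_i$ are positively oriented and have angles less than $\pi$, so they tile the plane. Hence the net is regular at $c_i$. At a knot, the edges to the inner vertices leave the line $x_ux_v$ on opposite sides by \eqref{eq:flip}; on the boundary there is only one such edge. At the vertices of $x$ the corners have not changed.
\end{proof}

\subsection{Solution of the refinement equations}

As $\D$ is connected and has boundary, we can number its quadrilaterals $f_1,\dots,f_n$ such that $f_1$ has a boundary edge $e_1$ and each later $f_k$ shares an edge $e_k$ with an earlier quadrilateral. Put $E'=\{e_1,\dots,e_n\}$. The quadrilateral $f_k$ contains $e_k$, but no $e_j$ with $j<k$. Working backwards from $f_n$, we obtain the following fact.
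\begin{itemize}
\item[$(*)$] For each quadrilateral, prescribe a sum with signs $\pm1$ of the values of a function on its four edges. Then arbitrary values on $E\setminus E'$ extend uniquely to a function on $E$ with these sums.
\end{itemize}

\begin{lemma}\label{lem:onto}
For suitable weights $g_v$, the functions $\Gamma_i$ of all quadrilaterals and the functions $\Lambda_e$, $e\in E\setminus E'$, have linearly independent differentials with respect to $(A,B)$ at the base point.
\end{lemma}

\begin{proof}
We have to realize arbitrary first variations $\delta\Gamma_i$ and $\delta\Lambda_e$, $e\notin E'$. By $(*)$ there are values $\delta\Lambda_e$, $e\in E'$, such that the linear relation \eqref{eq:alt} holds for the variations on every quadrilateral. All $\delta\Lambda_e$ can be realized by varying $A$. After subtracting this variation, it remains to realize arbitrary $\delta\Gamma_i$ with $\delta\Gamma_0-\delta\Gamma_1+\delta\Gamma_2-\delta\Gamma_3=0$ by a variation with $\delta\Lambda=0$. We take
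\begin{equation}\label{eq:var}
\delta\log A_{uv}=y_{uv}+\varphi_{uv}+\psi_{uv},\qquad
\delta\log B_{uv}=y_{uv}+\varphi_{uv}-\psi_{uv},
\end{equation}
where $y$ is symmetric and $\varphi,\psi$ are antisymmetric in $u,v$. Then $\delta\Lambda=0$. Write $d\varphi=\varphi_{01}+\varphi_{12}+\varphi_{23}+\varphi_{30}$, and likewise $d\psi$. By $(*)$, both $d\varphi$ and $d\psi$ can be arbitrary functions on $F$. Differentiation of \eqref{eq:limit}, carried out in the appendix, gives
\begin{equation}\label{eq:lin}
\begin{aligned}
\delta\Gamma_0+\delta\Gamma_2&=2\,d\varphi,\\
\delta\Gamma_0-\delta\Gamma_1&=(\kappa_0-\kappa_1)\,d\psi+2(y_{01}-y_{23}),\\
\delta\Gamma_1-\delta\Gamma_2&=(\kappa_0+\kappa_1)\,d\psi+2(y_{12}-y_{30}),
\end{aligned}
\end{equation}
where
\[
\kappa_i=\frac{A_{i+1,i+2}\,l_i-A_{i,i+1}\,l_{i+2}}{A_{i+1,i+2}\,l_i+A_{i,i+1}\,l_{i+2}}.
\]
The left-hand sides of \eqref{eq:lin} and the alternating sum determine all four $\delta\Gamma_i$. The number $\kappa_0$ is a strictly monotone function of $g_2/g_0$, and $\kappa_1$ is one of $g_3/g_1$. So for generic weights we have $\kappa_0\neq\pm\kappa_1$ on every quadrilateral.

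The first equation of \eqref{eq:lin} is solved by the choice of $\varphi$. For given $\psi$, the other two prescribe the differences of $y$ on consecutive rungs of every strip. They can be solved for $y$ if and only if the differences add up to zero along each closed strip $\sigma$. This is one inhomogeneous linear equation for the values of $d\psi$ on the quadrilaterals of $\sigma$.

Let $f_k$ be the quadrilateral of $\sigma$ with the least index. The edge $e_k$ lies on the boundary or on an earlier quadrilateral, so it is not a rung of $\sigma$. Hence the rungs of $\sigma$ in $f_k$ are exactly the two edges adjacent to $e_k$. This shows that different closed strips have different first quadrilaterals. It also shows that $\sigma$ passes through $f_k$ only once, so that $d\psi(f_k)$ has a non-zero coefficient $\pm\frac12(\kappa_0\pm\kappa_1)$ in the equation of $\sigma$. The equations of the closed strips are thus in echelon form and have a solution.
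\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:three}
For an affine A-net $x$ on a finite quad-graph of arbitrary topology, the following are equivalent:
\begin{enumerate}[i)]
\item $x$ is regular;
\item some refinement of $x$ extends to a hyperbolic net;
\item some $3\times3$ refinement of $x$ extends to a hyperbolic net.
\end{enumerate}
In iii), the nine patches of each quadrilateral can be chosen inside its convex hull.
\end{theorem}

\begin{proof}
Clearly iii) implies ii). A refinement has the same corners as $x$ at the vertices of $x$, so ii) implies i) by Proposition~\ref{prop:one}.

Let $x$ be regular. By Lemma~\ref{lem:onto} and the implicit function theorem, for small $\eps>0$ there are $A,B$, tending to their values at the base point as $\eps\to0$, such that all $\Gamma_i$ vanish and $\Lambda_e=0$ for $e\notin E'$. Lemma~\ref{lem:regular} gives a regular $3\times3$ refinement. We have to solve \eqref{eq:r} on it.

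The part of the refinement in one quadrilateral of $x$ is simply connected. By Proposition~\ref{prop:one} it carries a solution $r$ of \eqref{eq:r} with value $r_0=\eps^{-1}$ at $x_0$. By \eqref{eq:defect}, the values at the four vertices $x_i$ satisfy
\[
r_ir_{i+1}=\eps^{-2}\exp\Lambda_{i,i+1}.
\]
Therefore $\Lambda_{01}-\Lambda_{12}+\Lambda_{23}-\Lambda_{30}=0$ on every quadrilateral. The uniqueness in $(*)$ shows that $\Lambda$ vanishes on $E'$ too. Hence each of the local solutions equals $\eps^{-1}$ at all four vertices $x_i$. Its values at the knots of an edge are then determined by \eqref{eq:r} along that edge. So the local solutions agree on common edges and form a global solution. Proposition~\ref{prop:one} yields the hyperbolic net. Each patch lies in the convex hull of its four vertices, and thus in the tetrahedron of its quadrilateral of $x$.
\end{proof}

\section{Refinements of order two}
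\label{sec:two}

This section shows that Theorem~\ref{thm:three} is optimal. We first describe all hyperbolic nets on $2\times2$ refinements. It turns out that every closed strip imposes at most one equation on the curvatures at its vertices. We then find finitely many closed strips whose equations contradict each other. These strips overlap, and the last step replaces them by strips that fit into one regular net.

\subsection{The closing condition of a strip}

A $2\times2$ refinement has one knot $b$ on each edge $uv$. We describe it by the ratio $q_{uv}=|x_u-b|/|b-x_v|=1/q_{vu}$. For a function $r:V\to\R_{>0}$ and a quadrilateral $f$ put
\begin{equation}\label{eq:p}
p_f=\frac{r_0/h_0+r_2/h_2}{r_1/h_1+r_3/h_3}.
\end{equation}

\begin{proposition}\label{prop:two}
Let $x$ be a regular A-net, finite or not, and let positive $r$ and $q$ be given. There is a hyperbolic net on a $2\times2$ refinement of $x$ with knots $q$ and with curvature $-r_v^4$ at each $x_v$ if and only if
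\begin{equation}\label{eq:q}
q_{32}=p_f\,q_{01},\qquad q_{12}=p_f\,q_{03}
\end{equation}
on every quadrilateral $f$. If $\D$ has no closed strip, such a net exists for every $r$.
\end{proposition}

\begin{proof}
Suppose that the net exists, and let $c$ be the inner vertex of $f$. It is a convex combination of the four knots with positive coefficients, so all $\beta_i(c)$ are positive. Its plane $P_c$ contains the knots and no $x_i$. With $w_i=\dist(x_i,P_c)$ we therefore have
\[
P_c=\Bigl\{\sum(-1)^iw_i\beta_i=0\Bigr\},\qquad q_{ij}=w_i/w_j.
\]
Formula \eqref{eq:diag} for the small quadrilateral at $x_i$ reads $r_i/r_c=h_i\beta_{i+2}(c)/w_i$, that is,
\begin{equation}\label{eq:center}
\beta_{i+2}(c)=\frac{w_ir_i}{h_ir_c}.
\end{equation}
Now $c\in P_c$ becomes $p_fw_0w_2=w_1w_3$, which is \eqref{eq:q}.

Conversely, \eqref{eq:q} implies $q_{01}q_{12}q_{23}q_{30}=1$. So the four knots lie in a plane $P_c$, which defines numbers $w_i$ as above. Define $c$ and $r_c$ by \eqref{eq:center} and $\sum\beta_i(c)=1$. Then $c$ lies in $P_c$ and inside the tetrahedron, hence inside the convex quadrangle of the knots. The plane through $c$ and the edge $01$ is $\{r_1\nu_0=q_{01}r_0\nu_1\}$. By \eqref{eq:flip}, it contains the inner vertex of the adjacent quadrilateral on the other side of the edge. We obtain a regular refinement. By \eqref{eq:diag} and \eqref{eq:center}, the solution of \eqref{eq:r} on the four quadrilaterals in $f$ with value $r_c$ at $c$ has the values $r_i$ at the $x_i$. These local solutions therefore agree on common edges, and Proposition~\ref{prop:one} applies.

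Along a strip that is not closed, \eqref{eq:q} is solved by choosing one knot freely.
\end{proof}

\begin{definition}[Ring]
A \emph{ring} is a regular A-net that consists of one closed strip of ten quadrilaterals $(U_j,W_j,U_{j+1},W_{j+1})$, $j\in\Z/10$, with rungs $U_jW_j$. The union of its two corners at a vertex is its \emph{fan} at that vertex.
\end{definition}

Let $p_j$ be the number \eqref{eq:p} for the $j$-th quadrilateral of a ring $\sigma$, with the vertices in the order above. Equation \eqref{eq:q} says $p_j\,q_{U_jW_j}\,q_{U_{j+1}W_{j+1}}=1$, and this implies
\begin{equation}\label{eq:close}
p_0p_2p_4p_6p_8=p_1p_3p_5p_7p_9.
\end{equation}
Clearing denominators, we write \eqref{eq:close} as $\Psi_\sigma(r)=0$ with a polynomial of degree at most $10$. We set
\[
\Phi_\sigma(r)=(r_{U_0}r_{W_0}-t_{U_0W_0})\,\Psi_\sigma(r).
\]

\begin{lemma}\label{lem:phi}
Let an A-net contain the ring $\sigma$. If a refinement of order at most two extends to a hyperbolic net with curvatures $-r_v^4$, then $\Phi_\sigma(r)=0$.
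\end{lemma}

\begin{proof}
If the rungs of $\sigma$ are not divided, the first factor vanishes by \eqref{eq:r}. Otherwise each quadrilateral of $\sigma$ carries four or two patches. Two patches can be cut into four along the rulings through an interior point of their common edge. So Proposition~\ref{prop:two} applies to each single quadrilateral, with the given knots on the rungs, and \eqref{eq:close} follows.
\end{proof}

\subsection{Incompatible rings}

We use coordinates $(X,Y,Z)$ on $\R^3$. For a family of rings we regard $r$ as a function of the contact element. So rings that share a contact element share the corresponding variable.

\begin{lemma}\label{lem:family}
There is a family $\mathcal F$ of $60$ rings with the following properties.
\begin{enumerate}[i)]
\item The twenty vertices of each ring are distinct points, and $X(U_j)<X(W_k)$ for all $j,k$.
\item For every image of $\mathcal F$ under an affine transformation, the $60$ polynomials $\Phi_\sigma$ have no common positive zero.
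\end{enumerate}
\end{lemma}

\begin{proof}
In the appendix we give a regular closed strip of eight quadrilaterals $(U_j,W_j,U_{j+1},W_{j+1})$ with distinct vertices, such that $X(W_j)=-X(U_j)$ equals $1$ for even $j$ and $2$ for odd $j$. Parametrize the diagonals of its first quadrilateral by
\[
U(s)=(1-s)U_0+sU_1,\qquad W(s)=(1-s)W_0+sW_1.
\]
For $s<s'$ in $\{\frac17,\dots,\frac67\}$, insert the two rungs $U(s)W(\frac13)$ and $U(s')W(\frac23)$ between $U_0W_0$ and $U_1W_1$. The three new quadrilaterals are skew because the diagonals are. The three neighbors of a new vertex lie in monotone order on the other diagonal. At the old vertices, the planes stay the same and corners only shrink. So we obtain $15$ rings with property i). The plane at $U(s)$ is spanned by $U(s)$ and the line $W_0W_1$, and similarly at $W(s)$. Hence the contact element at a vertex does not depend on the ring.

We claim that the $15$ polynomials $\Psi_\sigma$ have no common positive zero $r$. In a quadrilateral with diagonal $U(s)U(s')$, the number $h$ at $U(s)$ has the form $\gamma(s)|s'-s|$. Put
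\[
\rho(s)=\frac{r_{U(s)}}{\gamma(s)},\qquad \omega(s,s')=\frac{\rho(s)+\rho(s')}{s'-s}.
\]
The only factors in \eqref{eq:close} that depend on $(s,s')$ are the numerators $\omega(0,s)$, $\omega(s,s')$, $\omega(s',1)$ of $p_0,p_1,p_2$. So at a common zero, $\omega(s,s')$ is a constant multiple of $\omega(0,s)\,\omega(s',1)$. For $s_1<s_2<s_3<s_4$ and $\rho_k=\rho(s_k)$ this gives
\[
\frac{(\rho_1+\rho_3)(\rho_2+\rho_4)}{(\rho_1+\rho_4)(\rho_2+\rho_3)}
=\frac{(s_3-s_1)(s_4-s_2)}{(s_4-s_1)(s_3-s_2)}>1,
\]
that is, $(\rho_2-\rho_1)(\rho_4-\rho_3)<0$. Thus the three numbers $\rho(\frac{2k}7)-\rho(\frac{2k-1}7)$, $k=1,2,3$, have pairwise negative products. This is impossible, and the claim follows. The same argument applies to every affine image of the $15$ rings.

For $k,l\in\{1,2\}$ consider the contact elements
\[
u_k=\bigl((-k,0,0),\{Y=0\}\bigr),\qquad v_l=\bigl((l,0,0),\{Z=0\}\bigr).
\]
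There is an affine transformation that takes the contact elements at $U_0,W_0$ to $u_k,v_l$ and changes $X$ by an increasing affine function of $X$. Let $\mathcal F$ consist of the four resulting copies of the $15$ rings. In any affine image of $\mathcal F$ we have $t_{u_kv_l}=\tau/(k+l)$ with a constant $\tau$. As $2\cdot4\ne3\cdot3$, every positive $r$ violates one of the four equations $r_{u_k}r_{v_l}=t_{u_kv_l}$. By the claim, one ring of the corresponding copy has $\Phi_\sigma(r)\neq0$.
\end{proof}

We say that two rings are in \emph{conflict} if they share two contact elements, or if they share one at which their fans have a ray in common. To remove the conflicts from $\mathcal F$, we take many copies of it and select rings by a greedy covering argument. The \emph{zero-pattern} of a list of polynomials at a point is the set of indices of those that vanish there. R\'onyai, Babai and Ganapathy \cite{RBG} proved that $m$ polynomials of degree at most $d$ in $k$ variables, where $d\ge2$ and $m\geq k$, have at most $\binom{md}{k}\le(\mathrm e\,md/k)^k$ zero-patterns.

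\begin{lemma}\label{lem:sparse}
There is a finite family of rings, no two of them in conflict, whose polynomials $\Phi_\sigma$ have no common positive zero.
\end{lemma}

\begin{proof}
Put $C=60\cdot20^2(1+19^2)$ and fix an integer $N>480\,C\log(360\,\mathrm eN)$.

We project along the $Z$-axis to the $(X,Y)$-plane. By Lemma~\ref{lem:family}\,i), no vertex plane of $\mathcal F$ is a level plane of $X$. After a generic linear change of $(Y,Z)$, no vertex plane is parallel to the $Z$-axis, and the vertices of each ring have distinct projections. All edges of a ring at a vertex point to the same side with respect to $X$. So after multiplying $Y$ by a small constant, each fan projects into an angle less than $\pi/N$.

Let $R$ be the rotation about the $Z$-axis by $2\pi/N$, and let $H$ be the Heisenberg group of all maps
\[
(X,Y,Z)\mapsto(X+a_1,\;Y+a_2,\;Z+a_3X+a_4Y+a_5).
\]
It acts simply transitively on the contact elements whose plane is not parallel to the $Z$-axis, so we identify these with elements of $H$. Let $K\subset H$ be the finite set of contact elements of the families $R^j\mathcal F$, $0\le j<N$. The group generated by $K$ is nilpotent and therefore has polynomial growth \cite{Wolf}. Hence some ball $G$ of its word metric satisfies $|GK|\le2|G|$. Put $n=|G|$.

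We call the $60Nn$ rings $gR^j\sigma$, indexed by $g\in G$, $0\le j<N$ and $\sigma\in\mathcal F$, \emph{candidates}. They have three properties.
\begin{enumerate}[a)]
\item Their polynomials have degree at most $12$ and involve at most $2n$ variables. So they have at most $(360\,\mathrm eN)^{2n}$ zero-patterns.
\item At every positive $r$, at least $Nn$ of the polynomials do not vanish. This is Lemma~\ref{lem:family}\,ii), applied to each pair $(g,j)$.
\item Each candidate is in conflict with at most $C$ candidates, itself included.
\end{enumerate}
To see c), suppose that $gR^j\sigma$ is in conflict with a given candidate. There are $60\cdot20^2$ choices for $\sigma$ and for a shared vertex in each of the two rings. After this choice, $g$ is determined by $j$. Since $H$ acts on the $(X,Y)$-plane by translations, the two fans have a common ray for at most one $j$. For each of the $19^2$ choices of a second shared vertex, $R^j$ has to map a given non-zero vector of the $(X,Y)$-plane to another given vector. This again happens for at most one $j$.

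Now we choose candidates one by one. A zero-pattern \emph{survives} if it occurs at a positive $r$ and contains all candidates chosen so far. Suppose that at most $Nn/(2C)$ candidates have been chosen. By c), at most $Nn/2$ candidates are in conflict with one of them. By b), each surviving pattern omits at least $Nn/2$ of the other candidates. There are at most $60Nn$ of those, so one of them is omitted by at least $1/120$ of the surviving patterns. We choose it next. After more than $Nn/(2C)$ steps, the number of surviving patterns is at most
\[
(360\,\mathrm eN)^{2n}\exp\Bigl(-\frac{Nn}{240\,C}\Bigr)<1 .
\]
So the chosen rings have the required properties.
\end{proof}

It remains to complete these rings to a surface.

\begin{theorem}\label{thm:two}
There is a finite regular affine A-net such that none of its refinements of order at most two extends to a hyperbolic net.
\end{theorem}

\begin{proof}
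Take the rings of Lemma~\ref{lem:sparse} and identify vertices that have the same contact element. Two rings share at most one vertex, and the fans at a vertex $v$ meet only in $x_v$.

To each boundary edge $uv$ of each ring we attach a \emph{flap}, that is, a quadrilateral $(u,v,v',u')$ with two new vertices. We choose $x_{u'}\in P_u$ and $x_{v'}\in P_v$ off the line $x_ux_v$, each on the side opposite to the corner of the ring's quadrilateral at $uv$. The flap is skew because $P_u\ne P_v$. If the new points are close enough to the midpoint of the edge, the enlarged fans still do not overlap or touch.

Next we close every gap between the enlarged fans at a vertex $v$ of a ring. The gap is bounded by edges from $x_v$ to two new vertices $y_0$ and $y_k$ of flaps, where the index $k\in\{2,3\}$ is yet to be chosen. Let $z_0$ and $z_{k+1}$ be the vertices opposite to $x_v$ in these flaps. They do not lie in $P_v$. We take $k=2$ if they lie on different sides of $P_v$, and $k=3$ otherwise. Choose $y_1,\dots,y_{k-1}\in P_v$ that divide the gap into $k$ equal angles, which are less than $\pi$. For each of these points choose a plane $P_{y_j}\neq P_v$ through $x_v$ and $y_j$. The planes $P_{y_0}$ and $P_{y_k}$ are given by the flaps.

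For $1\le j\le k$, the line $P_{y_{j-1}}\cap P_{y_j}$ passes through $x_v$ and is transversal to $P_v$. Choose $z_j$ on it such that $z_0,\dots,z_{k+1}$ lie alternately on the two sides of $P_v$. Add the skew quadrilaterals $(x_v,y_{j-1},z_j,y_j)$. The neighbors $x_v,z_j,z_{j+1}$ of $y_j$ lie in $P_{y_j}$, and $z_j,z_{j+1}$ are on opposite sides of the line $x_vy_j$. So the stars at the $y_j$ are planar and regular. Each of $z_1,\dots,z_k$ has a single corner, and the corners at $v$ now tile $P_v$.

Two quadrilaterals of the resulting complex have at most one vertex or one edge in common. Hence its components are finite regular A-nets. If each of them had an extendable refinement of order at most two, Lemma~\ref{lem:phi} would give a common positive zero of all $\Phi_\sigma$. So one component has none.
\end{proof}

\begin{remark}
Both theorems are existence results. The surface in Theorem~\ref{thm:three} has thin patches along the given edges and the curvature $-\eps^{-4}$ at the given vertices, and we have no estimate of how small $\eps$ must be. The net in Theorem~\ref{thm:two} is very large, and we do not claim that it is embedded. Infinite nets without closed strips are covered by Proposition~\ref{prop:two}. We do not know whether Theorem~\ref{thm:three} holds for all infinite nets.
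\end{remark}

\appendix
\section{}

This appendix contains the calculations that were postponed in Sections~\ref{sec:three} and~\ref{sec:two}.

\paragraph{Proof of \eqref{eq:defect}.}
Let $n_u,n_v$ be the gradients of $g_u\nu_u,g_v\nu_v$. The four planes along the edge have the normal vectors
\[
n_u,\qquad T_{uv}n_u-n_v,\qquad T_{vu}n_v-n_u,\qquad n_v.
\]
Up to sign, the cross products of consecutive ones are $1$, $\bar T_{uv}-1$, $1$ times $n_u\times n_v$. The lengths of the two middle vectors cancel in $t't'''/t''$, so the sines contribute the factor $\sin\angle(P_u,P_v)/(\bar T_{uv}-1)$. The three parts of the edge have the relative lengths
\[
\frac1{S_{uv}+1},\qquad\frac{\bar S_{uv}-1}{(S_{uv}+1)(S_{vu}+1)},\qquad\frac1{S_{vu}+1}.
\]
They contribute the factor $(\bar S_{uv}-1)/|x_u-x_v|$.

\paragraph{Proof of \eqref{eq:xi}.}
The definitions \eqref{eq:c} are invariant under rotations and reflections of the numbering, so it suffices to compute $\xi_{01}$. We have
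\begin{align*}
\pi_0(\hat c_1)&=T_{12}l_2-S_{01}\xi_1-S_{03}l_1+T_{10}(m_0-\xi_0),\\
\pi_1(\hat c_0)&=T_{03}l_3-S_{10}\xi_0-S_{12}l_0+T_{01}(m_1-\xi_1).
\end{align*}
The determinant of this system in $\xi_0,\xi_1$ is $\bar T_{01}-\bar S_{01}\neq0$. Using
\[
m_0=S_{01}T_{03}l_3+S_{03}T_{01}l_1,\qquad m_1=S_{12}T_{10}l_0+S_{10}T_{12}l_2,
\]
we find that $S_{01}\pi_1(\hat c_0)-T_{01}\pi_0(\hat c_1)$ equals
\[
(\bar S_{01}-1)T_{01}T_{12}l_2+(\bar T_{01}-1)(S_{01}S_{12}l_0-m_0)-(\bar S_{01}-\bar T_{01})\xi_0 .
\]

\paragraph{Proof of \eqref{eq:lin}.}
Under \eqref{eq:var}, the two summands of $M_1=A_{12}B_{10}l_0+A_{10}B_{12}l_2$ have the logarithmic variations $y_{01}+y_{12}+\varphi_{12}-\varphi_{01}\pm(\psi_{01}+\psi_{12})$. At the base point this gives
\begin{align*}
\delta\log M_1&=y_{01}+y_{12}+\varphi_{12}-\varphi_{01}+\kappa_0(\psi_{01}+\psi_{12}),\\
\delta\log M_3&=y_{23}+y_{30}+\varphi_{30}-\varphi_{23}+\kappa_2(\psi_{23}+\psi_{30}).
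\end{align*}
Here $\kappa_{i+2}=-\kappa_i$, since $A_{01}A_{23}=A_{12}A_{30}$. Moreover $\delta\log(B_{01}/A_{10})=2\varphi_{01}$ and $\delta\log(A_{30}/B_{03})=2\varphi_{30}$. From \eqref{eq:limit} we get
\[
\delta\Gamma_0=d\varphi+\kappa_0\,d\psi+y_{01}+y_{12}-y_{23}-y_{30}.
\]
The other $\delta\Gamma_i$ follow by shifting the indices, and \eqref{eq:lin} by adding and subtracting.

\paragraph{A closed strip of eight quadrilaterals.}
Let $a=\sqrt{2/17}$. For $j\in\Z/8$ consider the line $L_j=\{Y+\mathrm iZ=\zeta_j(X)\}$, where
\[
\zeta_0(X)=(1+4a)+\mathrm i(1-a)X,\qquad
\zeta_1(X)=(1+\mathrm i)(1+\mathrm iX),\qquad
\zeta_{j+2}=\mathrm i\,\zeta_j .
\]
Let $U_j$ and $W_j$ be the points of $L_j$ with $X=-1$ and $X=1$ for even $j$, and with $X=-2$ and $X=2$ for odd $j$. These sixteen points are distinct. In
\[
\zeta_{\pm1}(X)-\zeta_0(X)=(-4a\pm\mathrm i)+(\mp1+\mathrm ia)X
\]
the two coefficients are linearly independent over $\R$, because $4a^2\ne1$. So consecutive lines are skew, and so are the quadrilaterals $(U_j,W_j,U_{j+1},W_{j+1})$.

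The neighbors of $U_j$ are $W_{j-1},W_j,W_{j+1}$. Its star is therefore planar and regular if $L_j$ meets the open segment $W_{j-1}W_{j+1}$. The same holds with $U$ and $W$ interchanged. By the rotational symmetry it suffices to check $j=0$ and $j=1$.

For $j=0$ we have $\zeta_{\pm1}(X)=(1\pm\mathrm i)(1+\mathrm iX)$, and $\zeta_0(X)=(1-\mathrm iaX)(1+\mathrm iX)$ at $X=\pm2$. This point lies strictly between the other two, as $2a<1$.

For $j=1$ put $\lambda=1+4a$ and $\mu=1-a$. Both are positive, and $17a^2=2$ gives $\lambda^2+\mu^2=2(\lambda+\mu)$. Hence
\[
\frac{\mu\,\zeta_0(1)+\lambda\,\zeta_2(1)}{\lambda+\mu}=2\mathrm i=\zeta_1(1),\qquad
\frac{\lambda\,\zeta_0(-1)+\mu\,\zeta_2(-1)}{\lambda+\mu}=2=\zeta_1(-1).
\]

\end{document}
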